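# Hyperbolicity for families of stable minimal models from a vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shentu proved that the base of a birationally admissible family of stable minimal models with generically finite classifying map is of log general type. We give a short proof of this theorem in full generality. The required symmetric differentials on the base are obtained directly from a Koszul complex and the logarithmic Akizuki–Nakano vanishing theorem. This replaces the variations of Hodge structure, Hodge modules and Higgs bundles used in earlier constructions.

## 1. Introduction

We work over $\mathbb C$. Throughout, $V$ is a smooth irreducible quasi-projective variety of dimension $d\ge1$. We fix a smooth projective compactification $S$ with simple normal crossing (snc) boundary $D=S\setminus V$, and a very ample divisor $H$ on $S$. We write
$$\Omega=\Omega^1_S(\log D).$$

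**Theorem 1** (Shentu [Sh, Theorem 1.1]). *Let $(X,B),A\to V$ be a birationally admissible family of $(n,\Phi_c,\Gamma,\sigma)$-stable minimal models whose classifying map is generically finite. Then $V$ is of log general type, that is, $K_S+D$ is big.*

The definitions are recalled in §6. The fibres are semi-log canonical (slc) and may be reducible.

### Previous results

For families of canonically polarized manifolds this is Viehweg's hyperbolicity conjecture. Viehweg and Zuo [VZ] constructed a big subsheaf of a symmetric power of $\Omega$. Campana and Păun [CP] showed that such a subsheaf forces $K_S+D$ to be big. The result was extended:

- by Popa and Schnell [PS], to smooth families whose geometric generic fibre has a good minimal model;
- by Wei and Wu [WW], to log smooth families of log canonical pairs of log general type that generically admit a relative good minimal model;
- by Shentu and Zhao [SZ], to admissible families of log canonical stable minimal models with $\lfloor B\rfloor=0$;
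- by Shentu [Sh], to Theorem 1;
- by Casalaina-Martin and Zhjeqi [CZ], to generically snc families of klt stable pairs over Deligne–Mumford stacks.

These proofs begin with positivity coming from the variation of the family, and end with the Campana–Păun theorem. Most of the work lies in between. One takes a cyclic cover, extends its variation of Hodge structure across a larger discriminant, constructs a Higgs subsheaf, and applies a negativity theorem for kernels of Higgs fields. The papers [PS, WW, CZ] use Hodge modules for this, and [SZ] uses harmonic bundles. The paper [Sh] develops admissible variations of mixed Hodge structure on Borel–Moore cohomology.

### What is new

We keep the standard results at the two ends and replace the whole middle part. The following terms are used throughout.

An *snc family* $(Y^\circ,R^\circ)\to V$ is a smooth projective morphism of pure relative dimension, with a reduced snc divisor $R^\circ$ all of whose strata are smooth over $V$. Neither $Y^\circ$ nor the fibres need be connected.

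A *log family* $f:(Y,R)\to(S,D)$ is a compactification of an snc family in which $Y$ is smooth and projective and $R$ is a reduced snc divisor containing $f^{-1}(D)$. Every snc family has such a compactification, by resolution of singularities. Put
$$K_f=K_Y+R-f^*(K_S+D).$$
A divisor on $Y$ is *negligible* if its image in $S$ has codimension at least two. When $Y$ is connected, a divisor $L$ is *almost big* if $L+G$ is big for some negligible divisor $G$.

The central step is the following statement, proved in §4.

**Theorem 2.** *Let $f:(Y,R)\to(S,D)$ be a log family of relative dimension $n$, with $Y$ connected. Let $M$ be a divisor on $S$ such that $K_f-f^*M$ is almost big. Then, for some $0\le k\le n$,*
$$H^0\bigl(S,\operatorname{Sym}^k\Omega\otimes\mathcal O_S(K_S+dH-M)\bigr)\neq0 .$$

From it we deduce a statement that contains Theorem 1. Discrepancies $a(P,X,\Delta)$ of a non-normal pair are computed on the normalization, with the conductor added to the boundary.

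**Theorem 3.** *Let $(X,\Delta)\to V_0$ be a stable family of maximal variation over a dense open set $V_0\subset V$. Let $(Y^\circ,R^\circ)\to V$ be an snc family with a birational map $Y^\circ\dashrightarrow X$ over $V$. Assume:*

$(*)$ *every prime divisor $P\subset Y^\circ$ that dominates $V$ and has $a(P,X,\Delta)<0$ is a component of $R^\circ$.*

*Then $\mathcal O_S(H)$ embeds in $\operatorname{Sym}^k\Omega$ for some $k\ge1$, and $K_S+D$ is big.*

**Sources of the ideas.** Kovács [Kov] applied Akizuki–Nakano vanishing to families over curves. The Koszul complex in §4 is closely related to the complexes in [PS]. Deriving positivity of direct images from vanishing goes back to Kollár [Kol1], and Popa and Wu [PW] did this for Kodaira–Spencer kernels of Hodge modules. The fibre product trick is Viehweg's [Vie]. Park [Pa] used a logarithmic form of it, together with Higgs sheaves, to descend positivity along smooth morphisms. To my knowledge, the direct proof of Theorem 2, and the resulting proof of Theorem 1, are new.

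## 2. Quoted results

Apart from textbook facts, we use only the results in this section.

**(V) Logarithmic Akizuki–Nakano vanishing.** *Let $Z$ be smooth and projective, $E$ a reduced snc divisor, and $\Lambda$ an ample $\mathbb Q$-divisor whose fractional part is supported on $E$. Then*
$$H^q\bigl(Z,\Omega^p_Z(\log E)(-\lceil\Lambda\rceil)\bigr)=0\qquad\text{for }p+q<\dim Z.$$

This is the Serre dual of [AMPW, Theorem 2.1.1], with $G=D$ in the notation there. It also follows from [EV, §6].

**(CP) The Campana–Păun theorem** ([CP]; see [Sch, Theorem 1]). *If a positive tensor power of $\Omega$ contains a big line bundle, then $K_S+D$ is big.*

A *stable family* $h:(X,\Delta)\to T$ over a smooth variety is a flat projective family of slc pairs such that $K_{X/T}+\Delta$ is $\mathbb Q$-Cartier and $h$-ample. As usual, $\Delta$ avoids the generic points and the singular codimension one points of every fibre. The family has *maximal variation* if, over some dense open subset of $T$, each isomorphism class of pairs occurs only finitely often. Let $n$ be its relative dimension.

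**(S1) Stable reduction.** *After shrinking $T$ and making a finite étale base change, the family extends to a stable family over a smooth projective variety.*

This follows from properness of the moduli stack of stable pairs, which has a finite cover by a scheme. See [KP, §6].

**(S2) Inversion of adjunction** [Kol2, Corollary 4.55]. *If $Q\subset T$ is a smooth divisor, possibly empty, then $(X,\Delta+h^*Q)$ is slc.*

**(S3) Positivity.** *If $T$ is projective, then $N=K_{X/T}+\Delta$ is nef. If the variation is also maximal, then the divisor class $\lambda=h_*(N^{n+1})$ is nef and big.*

Nefness of $N$ follows from Fujino's semipositivity theorem [Fuj]; see the proof of [PX, Corollary 2.14]. By [PX, Theorem 1.2], $\lambda$ is ample when every isomorphism class occurs finitely often. The case of maximal variation follows from [PX, Proposition 2.7], because $\lambda$ commutes with base change.

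The proof in [Sh] also quotes (CP), (S1) and (S2). In place of (S3) it uses the ampleness of determinant line bundles on the moduli space, which likewise rests on [Fuj, KP]. Thus (V) is the only quoted result that we use in place of the Hodge theory in [Sh].

## 3. Two remarks on log families

Let $f:(Y,R)\to(S,D)$ be a log family of relative dimension $n$.

**Lemma 4.** *There is an open set $U\supset V$ with $\operatorname{codim}(S\setminus U)\ge2$ such that, on $f^{-1}(U)$, there is an exact sequence of vector bundles*
$$0\to f^*\Omega\to\Omega^1_Y(\log R)\to\Omega_f\to0. \tag{1}$$
*In particular, $\Omega_f$ has rank $n$ and determinant $\mathcal O(K_f)$ there.*

*Proof.* Each locally closed stratum of $(Y,R)$ either lies over $V$, in which case it is smooth over $V$, or maps into $D$. By generic smoothness, we can choose $U$ so that $D\cap U$ is smooth and all strata of the second kind are smooth over $D\cap U$.

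Let $y\in f^{-1}(U)$, and let $t_1,\dots,t_d$ be coordinates at $f(y)$. In the fibre of $\Omega^1_Y(\log R)$ at $y$, the common kernel of the residue maps is the cotangent space of the stratum through $y$.

If $f(y)\in V$, the forms $f^*dt_i$ are independent in that cotangent space. Otherwise, choose the coordinates so that $D=(t_1=0)$. Then $f^*dt_2,\dots,f^*dt_d$ are independent in that space, while $f^*(dt_1/t_1)$ has a nonzero residue. In both cases $f^*\Omega\to\Omega^1_Y(\log R)$ is injective on the fibre at $y$. ∎

Write $Y^{[r]}=Y\times_S\dots\times_SY$ for the $r$-th fibre power, with projections $p_i$. For a divisor class $L$ on $Y$, put $L^{[r]}=\sum_i p_i^*L$. A *main component* of $Y^{[r]}$ is an irreducible component that dominates the base. Each $p_i$ maps a main component onto a component of $Y$. We use the same notation for other families.

**Lemma 5.** *Let $W$ be a main component of $Y^{[r]}$. There are a resolution $\rho:\widetilde W\to W$ and a log family $\tilde f:(\widetilde W,\widetilde R)\to(S,D)$ such that*
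$$K_{\tilde f}\sim\rho^*K_f^{[r]}+(\text{effective})+(\text{negligible}).$$

*Proof.* Over $V$, the pair $(W,\sum p_i^*R)$ is an snc family. Choose a resolution $\rho$ that is an isomorphism over $V$ and makes $\widetilde R=\bigcup_i(p_i\rho)^{-1}(R)$ an snc divisor. This gives a log family $\tilde f$.

Take $U$ as in Lemma 4 for both $f$ and $\tilde f$. Over $U$, pull-back of logarithmic forms gives a map
$$\bigoplus_i(p_i\rho)^*\Omega_f\to\Omega_{\tilde f}$$
of vector bundles of rank $rn$. It is an isomorphism over $V$. Its determinant gives the assertion. ∎

## 4. Symmetric differentials from vanishing

**Lemma 6.** *Let $g:Z\to S$ be a morphism from a smooth projective variety, $\mathcal E$ a vector bundle on $Z$, and $k$ an integer. Suppose that*
$$H^i(Z,\mathcal E(-jg^*H))=0\qquad\text{for } i<k+d\text{ and } 0\le j\le d.$$
*Then $R^ig_*\mathcal E=0$ for $i<k$, and $R^kg_*\mathcal E$ embeds in a finite direct sum of copies of $\mathcal O_S(K_S+dH)$.*

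*Proof.* Choose a finite morphism $\pi:S\to\mathbb P^d$ with $\pi^*\mathcal O(1)=\mathcal O_S(H)$, and put $\varphi=\pi g$. The graph of $\varphi$ in $Z\times\mathbb P^d$ is the zero scheme of a regular section of $\varphi^*\mathcal O(1)\boxtimes T_{\mathbb P^d}(-1)$. Tensor its Koszul resolution with $\mathcal E$ and push forward to $\mathbb P^d$. This gives Beilinson's spectral sequence [Be]
$$E_1^{-j,i}=H^i(Z,\mathcal E(-jg^*H))\otimes\Omega^j_{\mathbb P^d}(j)\ \Longrightarrow\ \pi_*R^{i-j}g_*\mathcal E,\qquad 0\le j\le d .$$

By hypothesis, the only term of total degree at most $k$ that can be nonzero is $E_1^{-d,k+d}$. It is a sum of copies of $\Omega^d_{\mathbb P^d}(d)=\mathcal O(-1)$. Hence $R^ig_*\mathcal E=0$ for $i<k$, and there is an injection
$$\alpha:\pi_*R^kg_*\mathcal E\hookrightarrow\mathcal O(-1)^{\oplus m}.$$

By duality for the finite map $\pi$, the map $\alpha$ corresponds to a map
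$$\beta:R^kg_*\mathcal E\to\pi^!\mathcal O(-1)^{\oplus m}=\mathcal O_S(K_S+dH)^{\oplus m}.$$
Since $\alpha$ factors through $\pi_*\beta$, the map $\beta$ is injective. ∎

### Proof of Theorem 2

Choose a negligible integral divisor $G$ such that $L=K_f-f^*M+G$ is big. Take $U$ as in Lemma 4 and remove $f(\operatorname{Supp}G)$ from it. Its complement still has codimension at least two.

**Step 1: a complex on $Y$.** Define a complex $\mathcal C$, in degrees $-n,\dots,0$, by
$$\mathcal C^{-k}=f^*\operatorname{Sym}^k\Omega\otimes\Omega^{n-k}_Y(\log R)(-L),$$
with the $\mathcal O_Y$-linear differential
$$\eta_1\cdots\eta_k\otimes\omega\ \longmapsto\ \sum_i\eta_1\cdots\widehat{\eta_i}\cdots\eta_k\otimes(f^*\eta_i\wedge\omega).$$
Over $U$ this is the Koszul resolution of $\bigwedge^n\Omega_f$ associated with (1), twisted by $-L$. So, over $U$, it resolves $\mathcal O(K_f-L)=f^*\mathcal O_S(M)$.

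**Step 2: the same complex on a blow-up.** By Kodaira's lemma, $L\sim_{\mathbb Q}\Lambda_0+F_0$ with $\Lambda_0$ ample and $F_0\ge0$. Let $\mu:Z\to Y$ be a log resolution of $R+F_0$, obtained by blowing up smooth centres. Put
$$g=f\mu,\qquad E=\mu^{-1}(R\cup\operatorname{Supp}F_0)\cup\operatorname{Exc}(\mu).$$

Choose an effective $\mu$-exceptional $\mathbb Q$-divisor $F_1$ such that $\mu^*\Lambda_0-F_1$ is ample. Put $F=\mu^*F_0+F_1$ and $\Lambda=\mu^*L-F$. Then $\Lambda$ is ample, its fractional part is supported on $E$, and
$$-\lceil\Lambda\rceil=-\mu^*L+\lfloor F\rfloor\ \ge\ -\mu^*L. \tag{2}$$

For $0\le k\le n$, put
$$\mathcal E_k=\Omega_Z^{n-k}(\log E)(-\lceil\Lambda\rceil),\qquad \mathcal D^{-k}=g^*\operatorname{Sym}^k\Omega\otimes\mathcal E_k .$$
The formula of Step 1, with $g$ in place of $f$, makes $\mathcal D$ a complex. By (2), pull-back of forms gives a map of complexes $\mu^*\mathcal C\to\mathcal D$, which is an isomorphism outside $E$. Over $U$ we obtain a map
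$$\psi:\mathcal O_S(M)\to f_*f^*\mathcal O_S(M)=R^0f_*\mathcal C\to R^0g_*\mathcal D .$$

The map $\psi$ is nonzero. To see this, compose it with the natural map $R^0g_*\mathcal D\to g_*\mathcal H^0(\mathcal D)$ and restrict to $g^{-1}(U)\setminus E$. There $\mathcal H^0(\mathcal D)=g^*\mathcal O_S(M)$, and the composite sends a local section of $\mathcal O_S(M)$ to its pull-back.

**Step 3: vanishing.** For $j\ge0$ the divisor $\Lambda+jg^*H$ is ample, and $\dim Z=n+d$. So (V) gives
$$H^i(Z,\mathcal E_k(-jg^*H))=0\qquad\text{for } i<k+d .$$
Thus Lemma 6 applies to $\mathcal E_k$. Consider the spectral sequence
$$E_1^{-k,i}=\operatorname{Sym}^k\Omega\otimes R^ig_*\mathcal E_k\ \Longrightarrow\ R^{i-k}g_*\mathcal D .$$
By Lemma 6, all terms of negative total degree vanish. Hence no nonzero differential enters a term of total degree zero. It follows that $R^0g_*\mathcal D$ has a finite filtration with graded pieces
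$$E_\infty^{-k,k}\ \subset\ \operatorname{Sym}^k\Omega\otimes R^kg_*\mathcal E_k\ \subset\ \bigl(\operatorname{Sym}^k\Omega\otimes\mathcal O_S(K_S+dH)\bigr)^{\oplus m_k}.$$

Take the smallest step of this filtration that contains the image of $\psi$ over $U$. Pass to its graded piece and project to a suitable summand. This gives a nonzero map
$$\mathcal O_S(M)\to\operatorname{Sym}^k\Omega\otimes\mathcal O_S(K_S+dH)$$
over $U$. It extends to $S$, because both sheaves are locally free and $\operatorname{codim}(S\setminus U)\ge2$. ∎

The proof never needs $\mathcal D$ to be a resolution. This is why the new singular fibres of $(Z,E)\to S$ require no analysis.

**Corollary 7.** *Let $f:(Y,R)\to(S,D)$ be a log family with $Y$ connected and $K_f$ almost big. Then $\mathcal O_S(H)$ embeds in $\operatorname{Sym}^k\Omega$ for some $k\ge1$, and $K_S+D$ is big.*

*Proof.* Put $M=K_S+(d+1)H$, and choose a negligible $G$ with $K_f+G$ big. Since bigness is an open condition,
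$$L=K_f+G-\tfrac1rf^*M$$
is big for some integer $r\ge1$.

Let $W$ be a main component of $Y^{[r]}$. Then $L^{[r]}$ is big on $W$. Indeed, $L$ is ample plus effective, $W$ is a closed subvariety of $Y^r$, and each projection $W\to Y$ is surjective.

By Lemma 5, $K_{\tilde f}-\tilde f^*M$ is almost big. Theorem 2, applied to $\tilde f$, gives a nonzero section of $\operatorname{Sym}^k\Omega\otimes\mathcal O_S(-H)$. Here $k\ge1$, because $H$ is ample and $d\ge1$. Since $\operatorname{Sym}^k\Omega\subset\Omega^{\otimes k}$, the last assertion follows from (CP). ∎

## 5. Proof of Theorem 3

We construct a log family to which Corollary 7 applies.

Compactify $(Y^\circ,R^\circ)$ to a log family $f:(Y,R)\to(S,D)$, of relative dimension $n$. By (S1) and resolution of indeterminacy, there are:

- a generically finite surjective morphism $\tau:S'\to S$, with $S'$ a smooth projective variety;
- a stable family $h:(X',\Delta')\to S'$ that agrees with the pull-back of $(X,\Delta)$ over a dense open set.

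The family $h$ has maximal variation. Put $N=K_{X'/S'}+\Delta'$.

Let $Y'$ be a projective resolution of the union of the components of $Y\times_SS'$ that dominate $S$. Choose it so that the birational map $v:Y'\to X'$ is a morphism. Write $u:Y'\to Y$ for the generically finite projection, and put $f'=hv$. Then $fu=\tau f'$.

**Lemma 8.** *There is a negligible divisor $G$ on $Y$ such that $u^*(K_f+G)-v^*N$ is $\mathbb Q$-linearly equivalent to an effective divisor.*

*Proof.* Write $K_{Y'}+\Theta=v^*(K_{X'}+\Delta')$, so that the coefficients of $\Theta$ are the negatives of the discrepancies. The ramification formulas for $u$ and $\tau$ give
$$u^*K_f-v^*N\ \sim_{\mathbb Q}\ \Xi:=u^*R-\operatorname{Ram}_u-\Theta-f'^*(\tau^*D-\operatorname{Ram}_\tau).$$

Let $P'\subset Y'$ be a prime divisor such that $P=u(P')$ is a divisor that is not negligible. We claim that $\operatorname{coeff}_{P'}\Xi\ge0$. Put $\theta=\operatorname{coeff}_{P'}\Theta$.

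*Suppose that $P$ dominates $S$.* Since $\tau$ is generically étale, $u$ is unramified along $P'$ and $\theta=-a(P,X,\Delta)$. Therefore
$$\operatorname{coeff}_{P'}\Xi=\operatorname{coeff}_PR+a(P,X,\Delta).$$
This is nonnegative by $(*)$, since $a(P,X,\Delta)\ge-1$.

*Suppose that $Q=f(P)$ is a divisor.* Then $Q'=f'(P')$ is also a divisor. Let $e$ be the ramification index of $u$ along $P'$, and $e_0$ that of $\tau$ along $Q'$. Put $m=\operatorname{coeff}_{P'}f'^*Q'$. Applying (S2) near the generic point of $Q'$ gives $\theta+m\le1$.

If $Q\subset D$, then $P\subset R$, and
$$\operatorname{coeff}_{P'}\Xi=e-(e-1)-\theta-m\bigl(e_0-(e_0-1)\bigr)=1-\theta-m\ge0 .$$

If $Q\not\subset D$, then $f$ is an snc family over the generic point of $Q$. So $P\not\subset R$, and $P$ has multiplicity one in $f^*Q$. The latter gives $e=e_0m$. Thus
$$\operatorname{coeff}_{P'}\Xi=-(e-1)-\theta+m(e_0-1)=1-\theta-m\ge0 .$$
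This proves the claim.

We can therefore choose a negligible $G\ge0$ such that $\Xi+u^*G$ has nonnegative coefficient along every prime divisor not contracted by $u$. The divisor
$$-(\Xi+u^*G)\sim_{\mathbb Q}v^*N-u^*(K_f+G)$$
is nef over $Y$, because $N$ is nef. Apply the negativity lemma [KM, Lemma 3.39] to the birational part of the Stein factorization of $u$, on each component of $Y'$. It gives $\Xi+u^*G\ge0$. ∎

Different components of $X'$ may vary in different directions, so $N$ need not be big on any of them. We therefore pass to the $d$-th fibre power $X'^{[d]}$ over $S'$. It is flat over $S'$ and has pure dimension $d(n+1)$. By (S3), the classes $p_i^*N$ are nef and
$$\bigl(N^{[d]}\bigr)^{d(n+1)}\ \ge\ \prod_{i=1}^d(p_i^*N)^{n+1}\ =\ \lambda^d\ >\ 0 .$$
For the equality, note that $X'^{[d]}$ is the preimage of the diagonal under the flat proper map $X'^d\to S'^d$. Intersection with the diagonal commutes with proper push-forward and with Chern classes [Ful, Theorem 6.2 and Proposition 6.3].

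Hence the nef class $N^{[d]}$ is big on some irreducible component $W_1$ of $X'^{[d]}$. By flatness, $W_1$ is a main component.

Main components correspond to the components of the $d$-th power of the generic fibre. The generic fibre of $Y'\to S'$ is birational both to that of $X'\to S'$ and to a finite base change of that of $Y\to S$. So there is a main component $W'$ of $Y'^{[d]}$ that maps birationally onto $W_1$, and generically finitely onto a main component $W$ of $Y^{[d]}$.

Each projection maps $W'$ onto a component of $Y'$, so effective divisors on $Y'$ pull back to effective divisors on $W'$. By Lemma 8, the pull-back of $(K_f+G)^{[d]}$ to $W'$ is then big plus effective. Hence $(K_f+G)^{[d]}$ is big on $W$.

By Lemma 5, the log family $\tilde f$ attached to $W$ has $K_{\tilde f}$ almost big. Its total space is connected, so Corollary 7 proves Theorem 3. ∎

## 6. Proof of Theorem 1

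We first recall the definitions from [Bi] and [Sh].

A *stable minimal model* $(X,B),A$ consists of a connected projective slc pair $(X,B)$ with $K_X+B$ semi-ample, and a $\mathbb Q$-divisor $A\ge0$. For small $t>0$, the pair $(X,B+tA)$ must be slc and $K_X+B+tA$ must be ample. The data $(n,\Phi_c,\Gamma,\sigma)$ fix the dimension $n$, require the coefficients of $A$ and $B$ to lie in $c\mathbb Z_{\ge0}$, and prescribe certain volumes.

In a *family* of such models, $(X,B+tA)\to V$ is locally stable for all small rational $t\ge0$. In particular, $A$ is $\mathbb Q$-Cartier. There is a rational number $0<\varepsilon\le1$ such that, with $\Delta=B+\varepsilon A$, the family $(X,\Delta)\to V$ is stable [Bi, Lemma 10.2].

The family is *birationally admissible* if there are semi-log resolutions
$$X\xleftarrow{\ p\ }X_1\xrightarrow{\ q\ }X_2$$
of projective $V$-schemes, and effective $\mathbb Q$-divisors $\Delta_1$ and $\Delta_2$, with the following two properties.

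1. There are effective $\mathbb Q$-divisors $E_p$ and $E_q$, exceptional for $p$ and $q$ respectively, such that
$$p^*(K_X+B+A)+E_p=K_{X_1}+\Delta_1=q^*(K_{X_2}+\Delta_2)+E_q. \tag{3}$$
2. Zariski locally, $X_2=(z_1\cdots z_l=0)$ in a smooth $V$-scheme, and $\operatorname{Supp}\Delta_2$ is cut out on $X_2$ by $y_1\cdots y_m=0$. Here the $z_i$ and $y_j$ form part of a system of relative coordinates.

We allow $X_2$ to be reducible, and we put no upper bound on the coefficients of $\Delta_2$. We now check the hypotheses of Theorem 3 for $(X,\Delta)\to V$.

**Maximal variation.** A given divisor can be written as $B'+\varepsilon A'$, with the coefficients of $A'$ and $B'$ in $c\mathbb Z_{\ge0}$, in only finitely many ways. So each isomorphism class of pairs $(X_s,\Delta_s)$ arises from only finitely many isomorphism classes of triples $(X_s,B_s),A_s$. The classifying map is quasi-finite on a dense open subset of $V$. Hence $(X,\Delta)\to V$ has maximal variation.

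**The snc family.** Let $Y^\circ$ be the normalization of $X_2$, and let $R^\circ$ be the reduced preimage of $\operatorname{Sing}X_2\cup\operatorname{Supp}\Delta_2$. On the branch $z_i=0$, the divisor $R^\circ$ is given by
$$y_1\cdots y_m\prod_{j\ne i}z_j=0.$$
So $(Y^\circ,R^\circ)\to V$ is an snc family. It is birational to $X$ over $V$.

**Condition $(*)$.** Let $P\subset Y^\circ$ be a prime divisor not contained in $R^\circ$. Its generic point is a smooth codimension one point of $X_2$ outside $\operatorname{Supp}\Delta_2$, and $q$ is an isomorphism over that point. By the second equality in (3), the transform $P_1\subset X_1$ of $P$ has coefficient zero in $\Delta_1$. Since $A\ge0$ and $\varepsilon\le1$, the first equality in (3) gives
$$a(P,X,\Delta)\ \ge\ a(P,X,B+A)\ =\ \operatorname{coeff}_{P_1}E_p\ \ge\ 0 .$$

Thus Theorem 3 applies, and $K_S+D$ is big. ∎
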